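\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sph}{\mathbb S}
\newcommand{\st}{\R^{1+N}}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Leb}{\mathcal L}
\newcommand{\Haus}{\mathcal H}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rest}{\mathbin{\llcorner}}
\newcommand{\weak}{\rightharpoonup}

\begin{document}

\title{An explicit formula for the lorentzian varifolds\\ of closed relativistic and subrelativistic strings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bellettini, Novaga and Orlandi by which closed relativistic and subrelativistic strings carry stationary lorentzian $2$-varifolds, rectifiable in the first case and weakly rectifiable in the second. The varifold is written down explicitly, as an image of the product of two Young measures. The same formula describes all varifold limits of relativistic strings. It shows that the original statement, which allows an arbitrary approximating sequence, needs a correction. We give a counterexample, characterize the sequences for which the statement holds, and prove that such sequences always exist.
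\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A closed relativistic string is a timelike minimal surface in the Minkowski spacetime $\st$, possibly with singularities, swept out by the curves
\begin{equation}\label{eq:string}
\gamma(t,u)=\frac{a(u+t)+b(u-t)}{2},
\end{equation}
where $a$ and $b$ are periodic and have unit speed, see \cite{ViSh}. The constraint on the speed is lost under uniform convergence. As shown by Brenier \cite{Br} for graphs, and in \cite{BHNO} for closed strings, it relaxes to $|a'|\le1$, $|b'|\le1$, and the resulting maps are called subrelativistic strings.

In order to treat singularities and oscillations without parametrizations, Bellettini, Novaga and Orlandi \cite{BNO} introduced a lorentzian version of the varifolds of Almgren and Allard \cite{Al}. Their main result on strings\footnote{Statements and numbering refer to the arXiv version of \cite{BNO}. We have not compared it with the journal version.} is that {\it every relativistic string defines a stationary rectifiable varifold, and every subrelativistic string carries a stationary weakly rectifiable varifold} \cite[Theorems 9.6 and 9.10]{BNO}. The first assertion is proved there by computing the tangential divergence in a moving frame. The second one is deduced from the first through the approximation theorem of \cite{BHNO} and varifold compactness, while the tangency condition in the definition of weak rectifiability rests on a blow-up argument \cite[Proposition 7.8]{BNO}.

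Here we obtain both assertions at once, with no approximation, compactness or blow-up. A timelike $2$-plane is spanned by two null vectors $(1,v)$ and $(1,w)$. The point of the compactified grassmannian which represents it is {\it affine in $v$ and affine in $w$}, and the boundary of the grassmannian corresponds to $v=w$. We write $a'$ and $-b'$ as barycenters of probability measures on the unit sphere, and let $v$ and $w$ be independently distributed according to these measures. The first variation then depends only on the barycenters, and it vanishes by integration along the characteristics. Weak rectifiability follows from the area formula.

\smallskip
One point has to be stated clearly. Theorem 9.10 of \cite{BNO} is formulated for an {\it arbitrary} sequence of relativistic strings converging to $\gamma$, and {\it in that generality it is false}. In Example \ref{exa:flat} the limit varifold has a null part spread over a timelike strip, so it is not weakly rectifiable. Theorem \ref{th:limits} gives the correct sequential statement. Weak rectifiability and the vanishing of the absolutely continuous null part hold exactly when two Young measures have no common atoms, in the sense of \eqref{eq:atoms}. All the other conclusions of \cite[Theorem 9.10]{BNO} hold for every sequence. Moreover, every subrelativistic string is the limit of a sequence for which all the conclusions hold.

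\smallskip
The algebra we use is familiar in physics. Our map $\Q$ is, up to sign, the energy-momentum tensor of a Nambu--Goto string in light-cone coordinates, and our proof of stationarity is its usual conservation law \cite{ViSh}. Averages of this tensor lead to the wiggly strings of Vilenkin \cite{Vi} and Carter \cite{Ca}. The closest formulas we know are those of Schubring and Vanchurin \cite[(2.26), (3.10), (3.34)]{SV}, who factorize the average under a hypothesis of statistical independence. What we add is the use of the factorization for the whole varifold, including its null part. No result of \cite{BNO} or \cite{BHNO} enters our proofs.

\smallskip
The paper is arranged as follows. Section \ref{sec:not} collects the definitions, and Section \ref{sec:Q} describes the grassmannian. The two assertions above are proved in Section \ref{sec:strings} (Theorems \ref{th:rel} and \ref{th:sub}). Section \ref{sec:limits} is concerned with sequences, and Section \ref{sec:exa} with examples. The standard facts of measure theory that we need are stated in the Appendix.

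%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation}\label{sec:not}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $N\ge2$. We write $(\cdot,\cdot)$ for the scalar product of signature $(-,+,\dots,+)$ in $\st$, and $v\cdot w$, $|v|$ for the euclidean product and norm in $\R^N$. The unit sphere of $\R^N$ is $\Sph$, and $\hat v:=(1,v)$ for $v\in\R^N$.

A $2$-rectifiable set $\Sigma$ is timelike (resp.\ null) if its tangent plane $T_z\Sigma$ is so for $\Haus^2$-almost every $z\in\Sigma$. On a timelike set, the lorentzian area $\sigma^2$ is the measure whose density with respect to $\Haus^2$ is the ratio between the lorentzian and the euclidean area elements of $T_z\Sigma$.\footnote{If $T_z\Sigma$ is spanned by $(1,\mathbb V)$ and $(0,\tau)$ with $\mathbb V\cdot\tau=0$, the ratio is $\sqrt{(1-|\mathbb V|^2)/(1+|\mathbb V|^2)}$. This is the density used in \cite{BNO}, namely the quotient of the lorentzian and euclidean norms of the normal vector $(|\mathbb V|^2,\mathbb V)$, or $1$ if $\mathbb V=0$.}

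The following notions are those of \cite{BNO}, in dimension two. Let $T$ be the set of lorentzian orthogonal projections onto timelike $2$-planes, and set
$$
q(P):=P/P^0_0,\qquad B:=q(T),\qquad \partial B:=\overline B\setminus B .
$$
A {\it varifold} is a positive Radon measure $V$ on $\st\times\overline B$, and varifold convergence is weak$^*$ convergence.\footnote{In \cite{BNO} a test function $g\in\mathcal C_c(\st\times\overline B)$ is written in the form $f(z,P)=P^0_0\,g(z,q(P))$.} We call $V$ {\it stationary} if
$$
\delta V(Y):=\int\tr\big(Q\,dY(z)\big)\,dV(z,Q)=0,\qquad Y\in\mathcal C^1_c(\st;\st).
$$
The restrictions of $V$ to $\st\times B$ and to $\st\times\partial B$ are $V^0$ and $V^\infty$. The measure $\widetilde V^0$ on $\st\times T$ is determined by
$$
V^0=({\rm id},q)_\#\big(P^0_0\,\widetilde V^0\big).
$$
The projection of a measure $W$ on $\st$ is $\mu_W:=\pi_\#W$. The barycenter $\overline P$ is the density of the matrix-valued measure $\pi_\#(P\,\widetilde V^0)$ with respect to $\mu_{\widetilde V^0}$. Finally, $\mu^{ac}$ and $\mu^d$ are the absolutely continuous and diffuse parts of $\mu$ with respect to $\Haus^2$.

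A varifold with $V^\infty=0$ is {\it rectifiable} if $\widetilde V^0=\theta\,(\sigma^2\rest\Sigma)\otimes\delta_{P_\Sigma}$, where $\Sigma$ is timelike and $2$-rectifiable, $\theta>0$, and $P_\Sigma(z)$ is the projection onto $T_z\Sigma$.

\begin{Definition}[{\bf Weakly rectifiable varifolds}]\label{def:weak}
A varifold $V$ is weakly rectifiable if $\mu^d_{\widetilde V^0}=\mu^d_{V^\infty}=0$ and the following conditions hold.
\begin{itemize}
\item[1.] $\mu^{ac}_{\widetilde V^0}=\theta^0\sigma^2\rest\Sigma^0$, with $\Sigma^0$ timelike and $2$-rectifiable and $\theta^0>0$. Moreover ${\rm Range}\,\overline P(z)\subseteq T_z\Sigma^0$ for $\sigma^2$-almost every $z\in\Sigma^0$.
\item[2.] $\mu^{ac}_{V^\infty}=\theta^\infty\Haus^2\rest\Sigma^\infty$, with $\Sigma^\infty$ null and $2$-rectifiable (possibly empty) and $\theta^\infty>0$. Moreover, over $\Haus^2$-almost every $z\in\Sigma^\infty$, the fibre of $V^\infty$ is the Dirac mass at the map $\xi\mapsto-(\hat v,\xi)\hat v$, where $\hat v$ is the null direction of $T_z\Sigma^\infty$.
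\end{itemize}
\end{Definition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The map $\Q$ and the set $\overline B$}\label{sec:Q}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $v,w\in\R^N$ we define a linear map $\Q(v,w)$ of $\st$ and a number $\rho(v,w)$ by
\begin{equation}\label{eq:Q}
\Q(v,w)\xi:=-\frac{(\hat w,\xi)\,\hat v+(\hat v,\xi)\,\hat w}{2},
\qquad
\rho(v,w):=-\frac{(\hat v,\hat w)}{2}=\frac{1-v\cdot w}{2}.
\end{equation}
Both are affine in each variable. Moreover $\Q(v,w)^0_0=1$ and $\tr\Q=2\rho$.

\begin{Lemma}[{\bf Null coordinates on $\overline B$}]\label{lem:Q}
Let $v,w\in\Sph$. If $v\ne w$, the projection $P$ onto the timelike plane ${\rm span}\{\hat v,\hat w\}$ satisfies
$$
q(P)=\Q(v,w),\qquad 1/P^0_0=\rho(v,w).
$$
If $v=w$, then $\Q(v,w)\in\partial B$ and $\rho(v,w)=0$.
\end{Lemma}

\begin{proof}
We have $\rho(v,w)=|v-w|^2/4$. Since $\hat v$ and $\hat w$ are null, $\Q(v,w)$ multiplies both of them by $\rho(v,w)$, and it annihilates the vectors orthogonal to both. Hence $\Q(v,w)=\rho(v,w)P$ when $v\neq w$, and $\Q(v,w)^0_0=1$ gives the two formulas. Letting $w\to v$ we find $\Q(v,v)\in\overline B$. This matrix has zero trace, so it does not belong to $B$.
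\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Closed relativistic and subrelativistic strings}\label{sec:strings}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix $L>0$, and let $\T:=\R/L\mathbb Z$ and $M:=\R\times\T$. We denote the points of $M$ by $y=(t,u)$, and its Lebesgue measure by $\Leb^2$.

\begin{Definition}[{\bf Strings}]
A subrelativistic string is a map $\gamma$ of the form \eqref{eq:string}, where $a,b:\T\to\R^N$ are $1$-Lipschitz. It is a relativistic string if $a,b$ are of class $\mathcal C^2$, $|a'|=|b'|=1$, and $\gamma_u\ne0$ almost everywhere.
\end{Definition}

Given a subrelativistic string, we set
$$
\Phi(t,u):=(t,\gamma(t,u)),\qquad \Sigma:=\Phi(M),\qquad \theta(z):=\#\Phi^{-1}(z),
$$
$$
p(t,u):=a'(u+t),\qquad m(t,u):=-b'(u-t),\qquad R:=\{p\ne m\}.
$$
The map $\Phi$ is Lipschitz and proper. With $D_\pm:=\partial_t\pm\partial_u$ we have
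\begin{equation}\label{eq:char}
D_+\Phi=\hat p,\qquad D_-\Phi=\hat m .
\end{equation}
Thus $R$ is the set where $d\Phi$ has rank two, or equivalently where $\gamma_u\neq0$. On $R$ we have $|p+m|<2$, so the range of $d\Phi$ contains the timelike vector $\hat p+\hat m$. By \eqref{eq:char}, the lorentzian jacobian $J$ of $\Phi$ satisfies $4J^2=(\hat p,\hat m)^2-(\hat p,\hat p)(\hat m,\hat m)$, whence
\begin{equation}\label{eq:J}
0<J=\sqrt{\rho(p,m)^2-\tfrac14(1-|p|^2)(1-|m|^2)}\le\rho(p,m)\qquad\text{on }R .
\end{equation}
The area formula (Section \ref{app:area}) now shows that $\Sigma$ is timelike and $2$-rectifiable, with
\begin{equation}\label{eq:tangent}
T_{\Phi(y)}\Sigma={\rm span}\{\hat p(y),\hat m(y)\}\qquad\text{for a.e.\ }y\in R,
\end{equation}
and that $\Haus^2(\Phi(M\setminus R))=0$. It also gives, for every bounded Borel function $f$ on $M$,
\begin{equation}\label{eq:area}
\big(\Phi_\#(f\Leb^2)\big)^{ac}=\Phi_\#(f\Leb^2\rest R)=f^*\,\sigma^2\rest\Sigma,
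\qquad
f^*(z):=\sum_{y\in\Phi^{-1}(z)}\frac{f(y)}{J(y)} .
\end{equation}

\subsection{The varifold associated with a lift}

By a {\it Young measure} we mean a measurable family $\alpha=(\alpha_s)_{s\in\T}$ of probability measures on $\Sph$. We identify it with the measure $\Leb^1\otimes\alpha_s$ on $\T\times\Sph$.

\begin{Definition}[{\bf Lifts and their varifolds}]\label{def:lift}
A lift of $\gamma$ is a pair $(\alpha,\beta)$ of Young measures such that $\alpha_s$ has barycenter $a'(s)$ and $\beta_s$ has barycenter $-b'(s)$, for almost every $s$. We set $\lambda_{(t,u)}:=\alpha_{u+t}\otimes\beta_{u-t}$, and define the varifold $V_{\alpha,\beta}$ by
\begin{equation}\label{eq:V}
\int g\,dV_{\alpha,\beta}:=\int_M\int_{\Sph\times\Sph}g\big(\Phi(y),\Q(v,w)\big)\,d\lambda_y(v,w)\,dy .
\end{equation}
We also set $\kappa(y):=\lambda_y(\{v=w\})$.
\end{Definition}

Since $\Q$ and $\rho$ are affine in each variable,
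\begin{equation}\label{eq:mean}
\int\Q\,d\lambda_y=\Q(p(y),m(y)),\qquad \int\rho\,d\lambda_y=\rho(p(y),m(y)).
\end{equation}

\begin{Proposition}[{\bf Properties of $V_{\alpha,\beta}$}]\label{pro:main}
For every lift of a subrelativistic string, the varifold $V=V_{\alpha,\beta}$ is stationary and satisfies
\begin{equation}\label{eq:concl}
\mu_V=\Phi_\#\Leb^2,\qquad \mu^{ac}_{\widetilde V^0}=\Theta\,\sigma^2\rest\Sigma,\qquad\Theta\ge\theta\ge1,
\end{equation}
where $\Theta:=\rho(p,m)^*$. Moreover, $V$ is weakly rectifiable if and only if $\mu^{ac}_{V^\infty}=0$, and this happens if and only if
\begin{equation}\label{eq:atoms}
\kappa=0\qquad\text{a.e.\ in }R .
\end{equation}
\end{Proposition}

\begin{proof}
Let $Y\in\mathcal C^1_c(\st;\st)$. The map $Z:=Y\circ\Phi$ is Lipschitz and has compact support in $M$. Using \eqref{eq:mean}, \eqref{eq:Q} and \eqref{eq:char} we get
$$
\delta V(Y)=\int_M\tr\big(\Q(p,m)\,dY(\Phi)\big)\,dy
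=-\frac12\int_M\big[(\hat m,D_+Z)+(\hat p,D_-Z)\big]\,dy .
$$
Now $m$ is constant along the integral lines of $D_+$, and $p$ along those of $D_-$. Both terms therefore vanish by Fubini's theorem, and $V$ is stationary.

From \eqref{eq:V}, Lemma \ref{lem:Q} and \eqref{eq:mean} we read off
$$
\mu_V=\Phi_\#\Leb^2,\qquad
\mu_{\widetilde V^0}=\Phi_\#\big(\rho(p,m)\Leb^2\big),\qquad
\mu_{V^\infty}=\Phi_\#(\kappa\Leb^2),
$$
where in the second equality we used that $\rho$ vanishes on $\{v=w\}$. These Radon measures are concentrated on $\Sigma$, so they have no diffuse part. Formulas \eqref{eq:area} and \eqref{eq:J} give \eqref{eq:concl}. They also give $\mu^{ac}_{V^\infty}=\Phi_\#(\kappa\Leb^2\rest R)$, which is zero exactly when \eqref{eq:atoms} holds.

Assume \eqref{eq:atoms}. Condition 2 of Definition \ref{def:weak} holds with $\Sigma^\infty=\emptyset$. As for condition 1, we have
$$
\overline P\,\mu_{\widetilde V^0}=\pi_\#(Q\,V^0)=\Phi_\#(F\Leb^2),\qquad F(y):=\int_{\{v\ne w\}}\Q\,d\lambda_y ,
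$$
and $F=\Q(p,m)$ almost everywhere in $R$. By \eqref{eq:area}, $\Theta\overline P=\Q(p,m)^*$ holds $\sigma^2$-almost everywhere on $\Sigma$. By \eqref{eq:Q} and \eqref{eq:tangent}, each summand of $\Q(p,m)^*(z)$ has range in $T_z\Sigma$. Hence $V$ is weakly rectifiable.

Conversely, if $V$ is weakly rectifiable, then $\mu^{ac}_{V^\infty}$ is concentrated on the intersection of the timelike set $\Sigma$ with a null rectifiable set. This intersection is $\Haus^2$-negligible, by the locality of tangent planes. Hence $\mu^{ac}_{V^\infty}=0$.
\end{proof}

\subsection{Stationarity of strings}

\begin{Theorem}[{\bf Relativistic strings}]\label{th:rel}
Let $\gamma$ be a relativistic string. Then the rectifiable varifold $V_\gamma$ given by
$$
\widetilde V^0_\gamma=\theta\,(\sigma^2\rest\Sigma)\otimes\delta_{P_\Sigma},\qquad V_\gamma^\infty=0,
$$
is stationary. It is the varifold of the lift $\alpha_s=\delta_{a'(s)}$, $\beta_s=\delta_{-b'(s)}$.
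\end{Theorem}

\begin{proof}
Let $V$ be the varifold of this lift. Since $p\ne m$ almost everywhere, Lemma \ref{lem:Q} and \eqref{eq:tangent} give $V^\infty=0$ and
$$
\widetilde V^0=(\Phi,P_\Sigma\circ\Phi)_\#\big(\rho(p,m)\Leb^2\rest R\big).
$$
Equality holds in \eqref{eq:J}, so that $\rho(p,m)^*=\theta$. Hence $V=V_\gamma$ by \eqref{eq:area}, and Proposition \ref{pro:main} applies.
\end{proof}

\begin{Theorem}[{\bf Subrelativistic strings}]\label{th:sub}
Every subrelativistic string has a lift whose varifold $V$ is stationary and weakly rectifiable, and satisfies \eqref{eq:concl} and $\mu^{ac}_{V^\infty}=0$.
\end{Theorem}

\begin{proof}
For $|x|<1$ let $\omega_x$ be the measure with density $(1-|x|^2)/|x-v|^N$ with respect to the uniform probability on $\Sph$. For $|x|=1$ let $\omega_x:=\delta_x$. The Poisson formula reproduces affine functions, so $\omega_x$ is a probability measure with barycenter $x$. Take
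$$
\alpha_s:=\omega_{a'(s)},\qquad\beta_s:=\omega_{-b'(s)} .
$$
At a point of $R$, either one of $\omega_p$, $\omega_m$ has no atoms, or they are Dirac masses at different points. In both cases $\kappa=0$, and Proposition \ref{pro:main} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Limits of relativistic strings}\label{sec:limits}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now show that the varifolds \eqref{eq:V} are exactly the limits of relativistic strings. A sequence of maps $v_j:\T\to\Sph$ is said to {\it generate} $\alpha$ if $\Leb^1\otimes\delta_{v_j(s)}\weak\alpha$.

\begin{Lemma}[{\bf Passage to the limit}]\label{lem:limit}
Let $\gamma_j$ be relativistic strings converging uniformly to a subrelativistic string $\gamma$. If $a_j'$ generates $\alpha$ and $-b_j'$ generates $\beta$, then $(\alpha,\beta)$ is a lift of $\gamma$ and $V_{\gamma_j}\weak V_{\alpha,\beta}$.
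\end{Lemma}

\begin{proof}
By \eqref{eq:char}, $a_j'\to a'$ and $b_j'\to b'$ as distributions, and this identifies the barycenters. Choose $\chi\in\mathcal C_c(\R)$ with $\sum_{k\in\mathbb Z}\chi(\cdot+kL)=1$, and extend $\alpha,\beta$ periodically to $\R\times\Sph$. In the variables $r=u+t$, $s=u-t$, formula \eqref{eq:V} reads
$$
\int g\,dV_{\alpha,\beta}=\frac12\int\chi\big(\tfrac{r+s}2\big)\,
g\Big(\Phi\big(\tfrac{r-s}2,\tfrac{r+s}2\big),\Q(v,w)\Big)\,d\alpha(r,v)\,d\beta(s,w).
$$
By Theorem \ref{th:rel} the same formula represents $V_{\gamma_j}$, with $\Phi_j$ and the Dirac lift of $\gamma_j$. For $g\in\mathcal C_c(\st\times\overline B)$ the integrands are continuous, are supported in a fixed compact set, and converge uniformly. The product measures converge weakly$^*$, because their factors do.
\end{proof}

The next lemma combines Young's construction of oscillating sequences \cite{Yo} with a closing device of the kind used in convex integration \cite{Gr}. A related zig-zag construction appears in \cite[Theorem 3.1]{BHNO}.

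\begin{Lemma}[{\bf Approximation of lifts}]\label{lem:approx}
For every lift $(\alpha,\beta)$ of $\gamma$ there are relativistic strings $\gamma_j$, converging uniformly to $\gamma$, such that $a_j'$ generates $\alpha$ and $-b_j'$ generates $\beta$.
\end{Lemma}

\begin{proof}
Cut $[0,L)$ into finitely many intervals $I$, and $\Sph$ into finitely many nonempty Borel sets $E$, all of diameter at most $1/j$. Split each $I$ into subintervals of lengths $\alpha(I\times E)$, and let $v_j$ be equal to a point of $E$ on the corresponding subinterval. The measures $\Leb^1\otimes\delta_{v_j(s)}$ and $\alpha$ agree on every cell $I\times E$, so $v_j$ generates $\alpha$. Since $\Sph$ is connected, we can modify $v_j$ on a set of measure at most $1/j$ so that it is smooth on $\T$, and takes each of the values $\pm e_1,\dots,\pm e_N$ on some interval.

The vectors $\xi_j:=\int_\T v_j$ tend to $\int_\T a'=0$. For each $i$, lengthen by $|\xi_j^i|$ an interval on which $v_j=-{\rm sign}(\xi^i_j)e_i$. This produces a smooth map with zero integral on a circle of length $L+\sum_i|\xi^i_j|$, which we bring back to $\T$ by a dilation. The inserted length and the displacement of the other points are $O(|\xi_j|)$. Hence the new maps, again called $v_j$, still generate $\alpha$. In the same way we find smooth maps $w_j$ with zero integral which generate $\beta$.

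For fixed $v,w\in\Sph$, the set $\{O\in SO(N):Ow=v\}$ has zero Haar measure. By Fubini's theorem we can therefore choose rotations $O_j\to{\rm Id}$ such that $v_j(r)\ne O_jw_j(s)$ for almost every $(r,s)$. Then
$$
a_j(s):=a(0)+\int_0^sv_j,\qquad b_j(s):=b(0)-\int_0^sO_jw_j
$$
define relativistic strings which generate the given lift. These maps are $1$-Lipschitz and converge pointwise to $a$ and $b$, so the convergence is uniform.
\end{proof}

\begin{Theorem}[{\bf Limits of relativistic strings}]\label{th:limits}
Let $\gamma$ be a subrelativistic string.
\begin{itemize}
\item[(i)] Let $\gamma_j$ be any sequence of relativistic strings converging uniformly to $\gamma$. Along a subsequence, $V_{\gamma_j}\weak V=V_{\alpha,\beta}$ for some lift $(\alpha,\beta)$ of $\gamma$. The limit is stationary and satisfies \eqref{eq:concl}.
\item[(ii)] Such a limit is weakly rectifiable if and only if $\mu^{ac}_{V^\infty}=0$, and this happens if and only if the lift satisfies \eqref{eq:atoms}.
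\item[(iii)] Every lift arises in this way. In particular, there is a sequence $\gamma_j\to\gamma$ whose limit varifold is stationary and weakly rectifiable, and satisfies \eqref{eq:concl} and $\mu^{ac}_{V^\infty}=0$.
\end{itemize}
\end{Theorem}

\begin{proof}
Along a subsequence, $a_j'$ and $-b_j'$ generate Young measures (Section \ref{app:young}). Thus (i) and (ii) follow from Lemma \ref{lem:limit} and Proposition \ref{pro:main}. Assertion (iii) follows from Lemmas \ref{lem:approx} and \ref{lem:limit} and Theorem \ref{th:sub}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}\label{sec:exa}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The first example shows that condition \eqref{eq:atoms} cannot be dropped.

\begin{Example}[{\bf A cylinder with a flat side}]\label{exa:flat}
Let $N=2$, and let $a$ be the arc-length parametrization of a smooth closed convex curve of length $L$ with exactly one flat side, say $a'=e_1$ on $[0,\ell]$. The probability measure $\varrho:=L^{-1}(a')_\#\Leb^1$ has a single atom, of mass $\ell/L$, at $e_1$. Take rotations $O_j\ne{\rm Id}$ with $O_j\to{\rm Id}$, and set
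$$
a_j:=a,\qquad b_j(s):=-\frac1j\,O_j\,a(js).
$$
Since $O_je_1\ne e_1$, we have $a'(r)\ne O_ja'(js)$ for almost every $(r,s)$. Hence the maps $\gamma_j$ are relativistic strings. They converge uniformly to $\gamma(t,u)=a(u+t)/2$, and they generate the lift $\alpha_s=\delta_{a'(s)}$, $\beta_s=\varrho$. By Lemma \ref{lem:limit}, the whole sequence $V_{\gamma_j}$ converges to $V=V_{\alpha,\beta}$.

Here $R=M$. Moreover $\kappa=\ell/L$ where $u+t\in[0,\ell]$ modulo $L$, and $\kappa=0$ elsewhere. Therefore
$$
\mu_{V^\infty}=\mu^{ac}_{V^\infty}=\frac{2\ell}{L}\,\Haus^2\rest(\R\times\Gamma),\qquad\Gamma:=\tfrac12\,a([0,\ell]),
$$
and $V$ is not weakly rectifiable. The mechanism can be seen directly. Where $u+t$ and $j(u-t)$ both lie in $[0,\ell]$ modulo $L$, the string $\gamma_j$ moves with velocity $(e_1+O_je_1)/2$, whose modulus tends to $1$. This region carries the fixed fraction $(\ell/L)^2$ of the energy of a period.

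This contradicts \cite[Theorem 9.10]{BNO} as stated. The step of its proof which fails is the equality $\mu^{ac}_V=\mu^{ac}_{V^0}$, which does not follow from $\Sigma$ being timelike. By Theorem \ref{th:limits}(iii), another approximation of the same $\gamma$ has a weakly rectifiable limit, so the limit varifold does depend on the sequence.
\end{Example}

For some strings, on the other hand, every approximating sequence satisfies \eqref{eq:atoms}.

\begin{Example}[{\bf Polyhedral strings and strictly convex cylinders}]
If $|a'|=|b'|=1$ almost everywhere, as for the polyhedral string of \cite[Example 9.15]{BNO}, the Dirac lift is the only one. It satisfies \eqref{eq:atoms}, and
$$
V^\infty=(\Phi,\Q(p,p))_\#\big(\Leb^2\rest(M\setminus R)\big).
$$

Suppose instead that $|a'|=1$ almost everywhere and that all level sets of $a'$ are negligible, as for a cylinder over a strictly convex curve. Then every lift has $\kappa(t,u)=\beta_{u-t}(\{a'(u+t)\})$. This vanishes almost everywhere, because each $\beta_s$ has at most countably many atoms.
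\end{Example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix: measure theory}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Area formula}\label{app:area}
See \cite[Sections 2.10 and 2.11]{AFP} for the following facts. Let $\Phi:M\to\st$ be Lipschitz and proper, let $R$ be the set where $d\Phi$ exists and has rank two, and let $J_{\rm e}$ be the euclidean jacobian. Then $\Sigma=\Phi(M)$ is $2$-rectifiable and has locally finite $\Haus^2$ measure, and $\Haus^2(\Phi(M\setminus R))=0$. For $\Haus^2$-almost every $z\in\Sigma$, the fibre $\Phi^{-1}(z)$ is finite and $T_z\Sigma$ is the range of $d\Phi$ at each of its points. For every bounded Borel function $f$,
$$
\Phi_\#(f\Leb^2\rest R)=\Big(\sum_{y\in\Phi^{-1}(\cdot)}\frac{f(y)}{J_{\rm e}(y)}\Big)\,\Haus^2\rest\Sigma .
$$
Formula \eqref{eq:area} follows, since $\sigma^2$ has density $J(y)/J_{\rm e}(y)$ at $\Phi(y)$. We also use the locality of tangent planes: two $2$-rectifiable sets have the same tangent plane at $\Haus^2$-almost every point of their intersection.

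The diffuse part of a measure vanishes, by definition, on the sets of finite $\Haus^2$ measure. Hence a Radon measure concentrated on $\Sigma$ has no diffuse part, and its absolutely continuous part is given by the usual Lebesgue decomposition with respect to $\Haus^2\rest\Sigma$.

\subsection{Young measures}\label{app:young}
A sequence of positive measures on the compact space $\T\times\Sph$, all with first marginal $\Leb^1$, has a weakly$^*$ convergent subsequence. The limit has the same marginal, and so it has the form $\Leb^1\otimes\alpha_s$ with $\alpha_s$ probability measures, by the disintegration theorem \cite[Theorem 2.28]{AFP}.

\end{document}
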